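# A short proof that Riemannian metrics descend to diffeological orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto proved that Riemannian metrics on an orbifold stack correspond to Riemannian metrics on its diffeological orbit space. More generally, he proved that metrics on a proper regular Lie groupoid descend to the orbit space, and that regularity is necessary. We give an elementary proof of the full theorem, whose main step is a difference quotient in constant-rank coordinates. A separate short argument removes properness for all second-countable Lie groupoids.

## 1. Introduction

Miyamoto's theorem [M26], stated as Theorem 1 below, answers a problem of Kuribayashi, Sakai and Shiobara [KSS, (P3)]. To push a metric from a Lie groupoid $G\rightrightarrows M$ down to $M/G$, one must show that two smooth maps $p,q\colon U\to M$ with the same projection to $M/G$ pull the transverse metric back to the same tensor. The difficulty is that $p$ and $q$ need not be joined, even locally, by a smooth family of arrows. For $\{\pm1\}$ acting on $\mathbb R$, the standard example is $p(\tau)=e^{-1/\tau^2}$ and $q(\tau)=\operatorname{sgn}(\tau)\,p(\tau)$.

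**Previous work.** The proof in [M26], the only one I know, constructs smooth families of arrows over a dense open subset of $U$ and then passes to the closure. It uses the linearization theorem for proper groupoids, the canonical stratification and its local finiteness, and a Baire-type lemma of Watts and Ziegler. With these it computes a diffeological tangent object $T_2(M/G)$, on which the metric is then defined.

The analogous descent theorem for differential forms is known for:

- actions whose identity component acts properly [KW];
- proper groupoids [W];
- regular foliations [HMS] and certain singular ones [M21];
- locally free actions of second-countable groups [L].

These proofs rest on slices, linearization or Baire's theorem. The Baire argument of [HMS] can also be adapted to metrics on orbifold groupoids. Shiobara [S] descends metrics along Q-charts, a class of quotient maps that excludes $\mathbb R\to\mathbb R/\{\pm1\}$.

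**What is new.**

1. We prove Theorem 1 by lifting *one tangent vector at a time* to $G$. This suffices because a symmetric bilinear form is determined by its diagonal. The lifting step, Lemma 2, uses only a convergent subsequence and the constant rank theorem. No linearization, stratification, Baire or density argument, or computation of $T_2(M/G)$ is needed. The necessity of regularity, proved in [M26] by a compactness argument in a Grassmannian, follows by taking a trace.
2. Theorem 4, which to my knowledge is new, shows that basic tensors descend for every second-countable Lie groupoid. For such groupoids over a connected base, regularity is therefore necessary and sufficient for a metric to descend. Theorem 4 is not used in the proof of Theorem 1.

## 2. Definitions and statement

**Groupoids.** Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, anchor $\rho=(t,s)\colon G\to M\times M$ and orbit map $\pi\colon M\to X=M/G$. The base $M$ is Hausdorff and second countable, but $G$ need not be. The groupoid is:

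- *proper* if $G$ is Hausdorff and $\rho$ is proper;
- *regular* if $\rho$ has constant rank;
- *étale* if $s$ and $t$ are local diffeomorphisms.

An *orbifold groupoid* is a proper étale Lie groupoid.

Let $F_x\subset T_xM$ be the tangent space to the orbit through $x$. At each arrow $a$, the map $ds_a$ is onto and $dt(\ker ds_a)=F_{t(a)}$, so $\operatorname{rank}d\rho_a=\dim M+\dim F_{t(a)}$. Thus $G$ is regular exactly when $\dim F_x$ is constant. Whenever $\dim F_x$ is locally constant, $F=dt(\ker ds|_M)$ is a smooth subbundle of $TM$.

**Metrics on the orbit space.** A *plot* of $X$ is a map $P\colon U\to X$, with $U$ open in a Euclidean space, that is locally of the form $\pi\circ p$ with $p$ smooth. We call $p$ a local *lift* of $P$.

A covariant tensor $g$ on $X$ assigns to each plot $P$ a smooth covariant tensor $g_P$ on its domain, such that $g_{P\circ f}=f^*g_P$ for all smooth $f$. It is a *weak Riemannian metric* if every $g_P$ is a symmetric positive semidefinite 2-tensor. In [KSS] a weak metric is written as a smooth function on $T_2X=\operatorname{colim}_P(TU\times_UTU)$. By the universal property of the colimit, this is the same data.

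The pullback $\pi^*g$ is the smooth tensor on $M$ characterized by $p^*(\pi^*g)=g_{\pi\circ p}$ for all smooth $p\colon U\to M$.

**Metrics on the stack** [dHF18, dHF19]. Given a Riemannian metric $\eta$ on $M$, let $\Pi_x$ be the orthogonal projection of $T_xM$ onto $F_x^\perp$, and put

$$h(v,w)=\eta(\Pi v,\Pi w)=\eta(\Pi v,w).$$

The form $h_x$ has null space $F_x$ and represents the quotient inner product on $T_xM/F_x$. An arrow $a$ acts on these normal spaces by $[ds(\xi)]\mapsto[dt(\xi)]$ for $\xi\in T_aG$. One calls $\eta$ a *0-metric* if this action is isometric, that is, if

$$s^*h=t^*h. \tag{1}$$

The manifold $G^{(2)}$ of composable pairs, viewed as commutative triangles, carries an action of $S_3$ that permutes the vertices. A *2-metric* is an $S_3$-invariant Riemannian metric on $G^{(2)}$ for which $\mathrm{pr}_1\colon G^{(2)}\to G$ is a Riemannian submersion onto some metric on $G$. Pushing it down along $\mathrm{pr}_1$ and $s$ gives a 0-metric. A *Riemannian metric on the stack* is an equivalence class of 2-metrics, two being equivalent if they give the same $h$.

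A 0-metric, or a metric on the stack, *induces* the weak metric $g$ if $\pi^*g=h$. The definition in [M26] also asks that the quotient inner product on $TM/F$ be smooth. This is automatic when $\dim F_x$ is locally constant, so by part (a) below the two definitions agree.

**Orbifolds.** A *chart* of a diffeological space $X$ is a plot $\varphi\colon V\to X$, with $V\subset\mathbb R^n$ open, that induces a diffeomorphism from $V/\Gamma$ onto an open subset of $X$, for a finite group $\Gamma$ of diffeomorphisms of $V$. A *diffeological $n$-orbifold* is a Hausdorff, second-countable diffeological space covered by charts. This is the same data as a classical orbifold [IKZ].

A *change of charts* from $\varphi$ to $\varphi'$ is a diffeomorphism $f$ between open subsets of their domains with $\varphi'\circ f=\varphi$. Given an atlas $(\varphi_i\colon V_i\to X)$, a *classical Riemannian metric* is a family of Riemannian metrics $\eta_i$ on the $V_i$ for which all changes of charts are isometries.

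**Theorem 1** (Miyamoto).

**(a)** *If a 0-metric on $G$ induces a weak Riemannian metric on $X$, then the orbit dimension is constant on each component of $M$. In particular, $G$ is regular if $M$ is connected.*

**(b)** *If $G$ is proper and regular, then every 0-metric, and hence every Riemannian metric on the stack, induces a unique weak Riemannian metric on $X$. Its pullback to any transversal (a submanifold $S\subset M$ with $TS\oplus F|_S=TM|_S$) is positive definite.*

**(c)** *If $G$ is an orbifold groupoid, this gives a bijection between Riemannian metrics on the stack and weak Riemannian metrics $g$ on $X$ with $\pi^*g$ positive definite.*

**(d)** *On a diffeological orbifold, $g\mapsto(g_{\varphi_i})$ is a bijection from the weak Riemannian metrics that are positive definite in every chart to the classical Riemannian metrics.*

**(e)** *Properness is not necessary. The conclusions of (b) and (c) hold for every étale groupoid such that two lifts of a plot that agree at a point agree near that point. A non-proper example is the translation action of $\mathbb Z+\theta\mathbb Z$ on $\mathbb R$, with $\theta$ irrational.*

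## 3. Proof of Theorem 1

**Lemma 2** (Velocities lift). *Let $\rho\colon Z\to N$ be a proper smooth map of constant rank between manifolds. Let $c\colon(-\varepsilon,\varepsilon)\to N$ be a smooth curve with values in $\rho(Z)$. Then $c'(0)=d\rho(\xi)$ for some $\xi\in TZ$.*

*Proof.* Choose nonzero $\tau_n\to0$ and points $z_n$ with $\rho(z_n)=c(\tau_n)$. By properness we may pass to a subsequence with $z_n\to z$, and then $\rho(z)=c(0)$. By the constant rank theorem, there are coordinates centred at $z$ and at $c(0)$ in which $\rho$ is a linear map $L$. In these coordinates, for large $n$,

$$c(\tau_n)/\tau_n=L(z_n/\tau_n)\in\operatorname{im}L .$$

Since $\operatorname{im}L$ is closed, $c'(0)\in\operatorname{im}L=\operatorname{im}d\rho_z$. ∎

The next lemma is the standard gluing criterion, stated for forms in [IZ, 6.38]. It applies to any diffeological quotient $\pi\colon M\to X$.

**Lemma 3.** *Let $\alpha$ be a smooth covariant tensor on $M$. Suppose that $p^*\alpha=q^*\alpha$ for all smooth $p,q\colon U\to M$ with $\pi p=\pi q$. Then $\alpha=\pi^*g$ for a unique tensor $g$ on $X$. If $\alpha$ is a symmetric positive semidefinite 2-tensor, then $g$ is a weak Riemannian metric.*

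*Proof.* On the domain of a local lift $p$ of a plot $P$, we are forced to put $g_P=p^*\alpha$. By hypothesis these tensors agree on overlaps, so they define $g_P$. If $p$ lifts $P$, then $p\circ f$ lifts $P\circ f$, so $g_{P\circ f}=f^*g_P$. Pullback preserves symmetry and semidefiniteness. ∎

**Proof of (a).** If $h=\pi^*g$, then $h$ is smooth. Since $h(v,w)=\eta(\Pi v,w)$, the endomorphism $\Pi$ is smooth too. Hence the integer $\operatorname{tr}\Pi_x=\dim M-\dim F_x$ depends continuously on $x$. ∎

**Proof of (b).** By regularity, $h$ is smooth. Let $p,q\colon U\to M$ be smooth with $\pi p=\pi q$, and let $v\in T_uU$. The curve $c(\tau)=\bigl(p(u+\tau v),\,q(u+\tau v)\bigr)$ lies in the image of the anchor. Lemma 2 gives $\xi\in TG$ with

$$dp(v)=dt(\xi),\qquad dq(v)=ds(\xi). \tag{2}$$

By (1),

$$(p^*h)(v,v)=(t^*h)(\xi,\xi)=(s^*h)(\xi,\xi)=(q^*h)(v,v).$$

By polarization, $p^*h=q^*h$. Lemma 3 now gives a unique weak Riemannian metric $g$ with $\pi^*g=h$. It is positive definite on transversals because the null space of $h$ is $F$. ∎

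**Proof of (c).** Here $F=0$, so $G$ is regular and $h=\eta$. By (b), each 0-metric is $\pi^*g$ for a unique weak metric $g$. Conversely, if $\pi^*g$ is positive definite, then it is a 0-metric, because $\pi s=\pi t$ gives (1).

It remains to identify 0-metrics with metrics on the stack. Since $h=\eta$, two 2-metrics are equivalent exactly when their 0-metrics agree. Now let $\eta$ be any 0-metric. The three vertex maps $G^{(2)}\to M$ are local diffeomorphisms permuted by $S_3$, and any two of them are the source and target of an edge map $G^{(2)}\to G$. By (1), all three pull $\eta$ back to the same metric. This metric is $S_3$-invariant and equals $\mathrm{pr}_1^*s^*\eta$, so it is a 2-metric whose 0-metric is $\eta$. ∎

**Proof of (d).** We first check a standard fact:

$(*)$ If $\varphi,\varphi'$ are charts and $\varphi(r)=\varphi'(r')$, then some change of charts sends $r$ to $r'$.

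Lifting each chart through the other gives smooth maps $f,f'$, defined near $r,r'$, with $\varphi'f=\varphi$ and $\varphi f'=\varphi'$. After composing with elements of the two finite groups, we may assume that $f(r)=r'$ and $f'(r')=r$. Apply (2) to the orbifold groupoid $\Gamma\ltimes V$, with $p=f'f$ and $q=\mathrm{id}$ near $r$. For each $v\in T_rV$ we get $d(f'f)(v)=d\gamma(v)$ for some $\gamma\in\Gamma$. So $df_r$ is injective, hence invertible, and $(*)$ follows from the inverse function theorem.

Let $\eta=(\eta_i)$ be a classical metric, regarded as a metric on $M=\coprod V_i$. The charts give a quotient map $\pi\colon M\to X$. Let $p,q\colon U\to M$ be smooth with $\pi p=\pi q$, and let $u\in U$. By $(*)$, some change of charts $f$ sends $q(u)$ to $p(u)$. Near $u$, the maps $p$ and $fq$ take values in one $V_i$ and have the same projection to $V_i/\Gamma_i$. By (b) for $\Gamma_i\ltimes V_i$,

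$$p^*\eta=(fq)^*\eta=q^*\eta\quad\text{near }u.$$

Lemma 3 gives a unique weak metric $g$ with $g_{\varphi_i}=\eta_i$ for all $i$. By $(*)$, it is positive definite in every chart. Conversely, for any weak metric $g$ that is positive definite in every chart, the rule $g_{P\circ f}=f^*g_P$ makes $(g_{\varphi_i})$ a classical metric. ∎

**Proof of (e).** This easy case is argued essentially as in [M26]. Let $\eta$ be a 0-metric, let $\pi p=\pi q$, and let $u\in U$. Choose a local section $\sigma$ of $s$ with $t\sigma(q(u))=p(u)$. By hypothesis $p=t\sigma q$ near $u$, so there

$$p^*\eta=(\sigma q)^*t^*\eta=(\sigma q)^*s^*\eta=q^*\eta .$$

Lemma 3 gives the conclusion of (b), and the proof of (c) applies unchanged.

In the example, the difference of two lifts is a continuous function with countably many values, so it is locally constant. The action is not proper because its orbits are not closed. ∎

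This completes the proof of Theorem 1.

**Remark.** Miyamoto deduces (b) from the fact that, for proper regular $G$, the natural map $\lambda\colon T_kM/T_kG\to T_kX$ is a diffeomorphism. Here $T_k$ denotes $k$-tuples of tangent vectors at a common point, extended to $X$ as a colimit over plots. We did not need this fact, but it also follows from Lemma 2.

Let $\pi p=\pi q$ and $u\in U$. By the constant rank theorem, $\operatorname{im}d\rho_a$ is locally constant as $a$ ranges over the compact fibre $\rho^{-1}(p(u),q(u))$, so it takes finitely many values. By (2), these subspaces cover $\operatorname{im}d(p,q)_u$. A real vector space is not a finite union of proper subspaces, so one of them contains $\operatorname{im}d(p,q)_u$. Thus the class of $(dp(v_1),\dots,dp(v_k))$ in $T_kM/T_kG$ does not depend on the choice of local lift $p$ of a plot. These classes define a smooth map out of the colimit $T_kX$, and it is inverse to $\lambda$.

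## 4. Removing properness

Miyamoto [M26, §1] asks for a uniform description of the groupoids that satisfy the conclusions of (b) and (c). Watts [W, §1] asks whether properness can be relaxed in the descent theorem for forms. For second-countable groupoids, the next theorem settles the question for (b) and for forms, and settles (c) in the étale case.

**Theorem 4.** *Let $G\rightrightarrows M$ be a Lie groupoid whose arrow manifold is second countable, but not necessarily Hausdorff. Then $\pi^*$ is a bijection from covariant $k$-tensors on $M/G$ to smooth covariant $k$-tensors $\alpha$ on $M$ with $s^*\alpha=t^*\alpha$.*

*Consequently, a 0-metric on $G$ induces a weak Riemannian metric if and only if the orbit dimension is locally constant. If $G$ is étale, the conclusion of Theorem 1(c) holds.*

We replace Lemma 2 by an almost-everywhere version. It uses Sard's theorem: the critical values of a smooth map between second-countable manifolds form a null set.

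**Lemma 5.** *Let $\rho\colon Z\to N$ and $c\colon U\to N$ be smooth maps of manifolds, with $Z$ second countable and $U$ open in a Euclidean space. Then, for almost every $u\in U$,*

$$\operatorname{im}dc_u\subset\operatorname{im}d\rho_z\qquad\text{for all }z\in\rho^{-1}(c(u)).$$

*Proof.* Cover $Z$ by countably many coordinate domains, each mapped by $\rho$ into a coordinate domain of $N$. A countable union of null sets is null, so we may treat these one at a time, replacing $U$ by the preimage of the domain in $N$. We may therefore assume that $Z$ is open in a Euclidean space and that $N=\mathbb R^n$.

Put $\Phi(z,u)=\rho(z)-c(u)$, with components $\Phi_1,\dots,\Phi_n$. For $J\subset\{1,\dots,n\}$, let $S_J\subset Z\times U$ be the set where the functions $\Phi_j$, $j\in J$, vanish and have linearly independent differentials. Each $S_J$ is a submanifold, with $S_\emptyset=Z\times U$. By Sard's theorem, almost every $u$ is a regular value of all the projections $S_J\to U$.

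Take such a $u$, and any $z$ with $\rho(z)=c(u)$. Choose $J$ so that, at $(z,u)$, the $d\Phi_j$ with $j\in J$ form a basis of the span of $d\Phi_1,\dots,d\Phi_n$. Then $(z,u)\in S_J$, and

$$T_{(z,u)}S_J=\ker d\Phi_{(z,u)}=\{(\xi,v):d\rho_z(\xi)=dc_u(v)\}.$$

Since $u$ is a regular value, this space projects onto $T_uU$. ∎

**Proof of Theorem 4.** Every pullback $\alpha=\pi^*g$ satisfies $s^*\alpha=t^*\alpha$, because $\pi s=\pi t$.

Conversely, suppose that $s^*\alpha=t^*\alpha$, and let $p,q\colon U\to M$ be smooth with $\pi p=\pi q$. Apply Lemma 5 to the anchor and to $c=(p,q)$, which takes values in $\rho(G)$. For almost every $u$, we obtain one arrow $a$ such that every $v\in T_uU$ satisfies (2) for some $\xi\in T_aG$. Lifting $v_1,\dots,v_k$ in this way gives

$$(p^*\alpha)(v_1,\dots,v_k)=(t^*\alpha)(\xi_1,\dots,\xi_k)=(s^*\alpha)(\xi_1,\dots,\xi_k)=(q^*\alpha)(v_1,\dots,v_k).$$

By continuity, $p^*\alpha=q^*\alpha$ on all of $U$. Lemma 3 gives a unique $g$ with $\pi^*g=\alpha$.

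If the orbit dimension is locally constant, then the tensor $h$ of a 0-metric is smooth, so it descends to a weak Riemannian metric. The converse is Theorem 1(a). Finally, the proof of Theorem 1(c) used properness only to obtain this descent. ∎

The countability hypothesis cannot simply be dropped. Let $\mathbb R$, with the discrete topology, act on the real line by translations, as in [L]. The orbit space is a point, so the invariant metric $dx^2$ does not descend.

## References

- **[dHF18]** M. del Hoyo and R. L. Fernandes, *Riemannian metrics on Lie groupoids*, J. Reine Angew. Math. 735 (2018), 143–173.
- **[dHF19]** M. del Hoyo and R. L. Fernandes, *Riemannian metrics on differentiable stacks*, Math. Z. 292 (2019), 103–132.
- **[HMS]** G. Hector, E. Macías-Virgós and E. Sanmartín-Carbón, *De Rham cohomology of diffeological spaces and foliations*, Indag. Math. 21 (2011), 212–220.
- **[IKZ]** P. Iglesias, Y. Karshon and M. Zadka, *Orbifolds as diffeologies*, Trans. Amer. Math. Soc. 362 (2010), 2811–2831.
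- **[IZ]** P. Iglesias-Zemmour, *Diffeology*, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.
- **[KSS]** K. Kuribayashi, K. Sakai and Y. Shiobara, *Towards Riemannian diffeology*, 2025.
- **[KW]** Y. Karshon and J. Watts, *Basic forms and orbit spaces: a diffeological approach*, SIGMA 12 (2016), 026.
- **[L]** Y. Lin, *Descent of basic forms to quotients by locally free Lie group actions*, arXiv:2605.01891.
- **[M21]** D. Miyamoto, *The basic de Rham complex of a singular foliation*, arXiv:2102.10091.
- **[M26]** D. Miyamoto, *Diffeological Riemannian orbifolds*, arXiv preprint, July 2026.
- **[S]** Y. Shiobara, *Riemannian structures on quotients in elastic diffeology via Q-charts*, arXiv:2610.01346.
- **[W]** J. Watts, *The orbit space and basic forms of a proper Lie groupoid*, arXiv:1309.3001.
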